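\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\CN}{\mathcal N}
\newcommand{\SC}{\mathsf C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A necessary and sufficient condition for the absence of metastability in a hard device}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky and Truskinovsky proved that a body in a hard device has no metastable states if its relaxed energy density is a smooth convex function plus a null-Lagrangian. We replace this hypothesis by a weaker inequality for second differences. For all Lipschitz perturbations of Hookean energies, in any dimension, the inequality is also necessary: if it fails, the relaxed energy has a strong local minimizer that is not global on every domain, for some polynomial boundary data. In the plane the inequality is exactly convexity up to a null-Lagrangian. Two wells with equal moduli never produce metastability, while two wells with strictly ordered moduli always do.
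\end{abstract}

\section{Introduction}
An elastic body is \emph{metastable} when it rests in a strong local minimizer of its energy that is not a global one. If the boundary is free to move (soft device), such states are created by incompatible energy wells \cite{BJ}. If the boundary displacement is prescribed (hard device), they may be absent altogether. Grabovsky and Truskinovsky \cite[Theorem 2.5]{GT} proved that every Lipschitz strong local minimizer is global, whatever the domain and the Dirichlet data, provided the quasiconvex envelope of the energy density $W$ has the form
\begin{equation}\label{NC}
QW=N+C,
\end{equation}
with $N$ a null-Lagrangian and $C$ convex and $C^1$. They verified \eqref{NC} for an isotropic material with a dilatational phase transition, and remarked that they knew of no metastable states in a hard device on topologically trivial domains. In this paper we determine, in a large class of materials, exactly which ones are free of metastability.

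Other known results concern special domains, data or configurations. For affine data on star-shaped domains, strong local minimizers are global \cite{Ta03}; this line of argument goes back to \cite{KS}. Tests for the global minimality of a given equilibrium are found in \cite{SS} and, through generalizations of Clapeyron's theorem, in \cite{GT25,GT26}. Multiple local minimizers can be forced by the topology of the domain \cite{PS,Ta05}, and particular polyconvex energies have several global minimizers on a disk \cite{Sp}.

Condition \eqref{NC} makes the relaxed functional convex on each Dirichlet class. This property, called integral convexity, is studied in \cite{BDDMS,KY} and, for inhomogeneous integrands, in \cite{BKV}. It clearly excludes metastability. The converse has no such abstract reason: the nonconvex function $(|z|^2-1)^2$ on $\R^2$ has only global minima, even after any linear function is added to it.

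Let $\M$ be the space of $m\times d$ matrices, $d\ge2$. We call $W$ \emph{asymptotically Hookean} if
\begin{equation}\label{AH}
W(F)=q(F)+g_0(F),\qquad q(F)=\tfrac12\av{\SC F,F},
\end{equation}
where $g_0$ is globally Lipschitz and $q$ becomes positive definite after a quadratic null-Lagrangian is added. Positive definite tensors of linear elasticity qualify, as one sees by adding a small multiple of $(\Tr F)^2-\Tr(F^2)$. The class contains the bi-quadratic model of \cite{GT}, all energies with finitely many quadratic wells of equal moduli, two-well energies with strictly ordered moduli, and $\dist^2(F,\mathcal K)$ for every compact set $\mathcal K$, such as a finite union of wells $SO(d)U_i$.

Our main result is that such a material is free of metastability if and only if the second differences of $QW$ are bounded below by a function that vanishes and is quasiconvex at the origin. The answer does not depend on the shape or the topology of the body. Here metastability refers to the relaxed energy. For the original energy it means a set of configurations, possibly containing microstructure, that lies above the ground state and is enclosed by an energy barrier.

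Sufficiency is elementary. Necessity rests on two observations. First, by Runge approximation, Dirichlet data can imitate any eigenstrain and any body force, and can make part of the body behave linearly. Second, small nonlinear inclusions placed in the linear part can split a nonconvex set of global minimizers into separate pieces.

The paper is organized as follows. In Section~\ref{sec:suf} we state the new condition and prove its sufficiency for general energies. Its necessity is proved in Section~\ref{sec:nec}. In Section~\ref{sec:wells} we make it explicit in the plane and for multi-well energies, and Section~\ref{sec:conc} contains the conclusions. Appendix~\ref{app:lip} gives Lipschitz metastable states in a ball. Appendix~\ref{app:ex} shows that the condition cannot in general be expressed by quadratic forms, which answers a question of Kim and Yan \cite{KY}.

\section{Local minimizers}\label{sec:suf}
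A domain is a bounded connected open set $\Omega\subset\R^d$ with Lipschitz boundary. Let $W$ be continuous and bounded below by a quasiconvex function. Then \cite{Da}
\begin{equation}\label{QW}
QW(F)=\inf_{\phi\in C_c^\infty(B;\R^m)}\fint_B W(F+\nabla\phi)\,dx
\end{equation}
for any ball $B$. We write
\[
E(u)=\int_\Omega W(\nabla u)\,dx,\qquad \bar E(u)=\int_\Omega QW(\nabla u)\,dx .
\]
A Dirichlet class consists of all Lipschitz maps with given boundary values. For energies \eqref{AH} we also consider the classes $u_0+H^1_0(\Omega;\R^m)$. A strong local minimizer minimizes among the members of its class that are uniformly close to it.

We recall the relaxation theorem. For every $u$ in either kind of class and every $\epsilon>0$ there is $\psi\in C_c^\infty(\Omega;\R^m)$ with
\begin{equation}\label{relax}
\|\psi\|_\infty<\epsilon,\qquad E(u+\psi)<\bar E(u)+\epsilon .
\end{equation}
One obtains $\psi$ by placing scaled near-minimizers of \eqref{QW} in finitely many small disjoint balls, centered at Lebesgue points of $\nabla u$, that nearly fill $\Omega$.

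\begin{definition}
A continuous function $U$ on $\M$ satisfies \emph{condition} (S) if
\begin{equation}\label{S}
U(F+H)+U(F-H)-2U(F)\ge 2R(H)\qquad\text{for all }F,H\in\M,
\end{equation}
for some continuous $R$ with $R(0)=0$ and $\int R(\nabla\phi)\,dx\ge0$ for all $\phi\in C_c^\infty(\R^d;\R^m)$.
\end{definition}

Convex functions satisfy (S) with $R=0$, so the following theorem contains that of \cite{GT}.

\begin{theorem}\label{th:suf}
Suppose that $QW-N$ satisfies {\rm(S)} for some null-Lagrangian $N$. Then $\bar E$ is convex on every Lipschitz Dirichlet class, and every strong local minimizer of $E$ or of $\bar E$ is global. If $W$ is asymptotically Hookean and $QW$ satisfies {\rm(S)}, the same holds in the $H^1$ classes.
\end{theorem}
\begin{proof}
By approximation it suffices to consider variations $\phi\in C_c^\infty(\Omega;\R^m)$. Integrating \eqref{S} with $F=\nabla u$ and $H=\nabla\phi$ gives $\bar E(u+\phi)+\bar E(u-\phi)\ge2\bar E(u)$. Since $\bar E$ is continuous along lines, it is convex.

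The rest uses only this convexity. Let $u$ be a strong local minimizer of $E$. For small $t>0$, \eqref{relax} applied to $u+t\phi$ gives
\[
E(u)\le\bar E(u+t\phi)\le(1-t)\bar E(u)+t\bar E(u+\phi)\le(1-t)E(u)+tE(u+\phi).
\]
Hence $E(u)\le E(u+\phi)$. The same argument applies to $\bar E$.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:nec}
In this section all Dirichlet classes are $H^1$ classes.

\begin{theorem}\label{th:main}
Let $W$ be asymptotically Hookean and let $\Omega$ be any one domain. The following are equivalent.
\begin{enumerate}
\item[(i)] On $\Omega$, for all polynomial Dirichlet data, every strong local minimizer of $\bar E$ is global.
\item[(ii)] On all domains, for all Dirichlet data, every strong local minimizer of $E$ or of $\bar E$ is global.
\item[(iii)] On all domains, $\bar E$ is convex on every Dirichlet class.
\item[(iv)] $QW$ satisfies {\rm(S)}.
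\end{enumerate}
If they fail, there are a polynomial $u_0$, a compact set $K\subset L^2(\Omega;\R^m)$ and $\delta>0$ such that, in the class $u_0+H_0^1$ and with distances taken in $L^2$,
\begin{equation}\label{barrier}
\inf E<\inf_{\dist(u,K)<\delta}E(u)<\inf_{\delta\le\dist(u,K)\le2\delta}E(u).
\end{equation}
\end{theorem}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) were just proved, and (ii)$\Rightarrow$(i) is trivial. The rest of the proof occupies this section.

Adding a quadratic null-Lagrangian to $W$ affects none of the statements, so we take $q$ positive definite. Let $\Lambda$ be a Lipschitz constant of $g_0$. By \eqref{QW},
\begin{equation}\label{g}
QW=q+g,\qquad g(F)=\inf_\phi\fint_B\{q(\nabla\phi)+g_0(F+\nabla\phi)\}\,dx,
\end{equation}
and $g$ is also $\Lambda$-Lipschitz. In Hilbert spaces, compactness, lower semicontinuity and $\Gamma$-convergence will refer to the weak topology.

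\begin{definition}
A lower semicontinuous function $J$ has a \emph{trap} if some sublevel set $\{J\le c\}$ is the union of two disjoint nonempty compact sets on which $J$ has different minima. Otherwise $J$ is \emph{trap-free}.
\end{definition}

Suppose that $\bar E$ has a trap in $u_0+H^1_0$. By Rellich's theorem the two pieces are compact in $L^2$ and lie at a distance $3\delta>0$. Let $K$ be the piece with the larger minimum. A minimizer of $\bar E$ on $K$ is a local minimizer in $L^2$, hence a strong local minimizer, and it is not global. Moreover \eqref{barrier} holds for $\bar E$, and therefore for $E$ by \eqref{relax}. So it suffices to derive (iv) from the following assumption, which we make from now on:
\begin{equation}\label{H}
\bar E(u_0+\cdot)\text{ is trap-free on }H^1_0(\Omega;\R^m)\text{ for every polynomial }u_0 .
\end{equation}

We will repeatedly use a version of the principle of Kohn and Sternberg \cite{KSt}. It applies, in particular, to equicoercive sequences that converge uniformly on bounded sets.

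\begin{lemma}\label{lem:closed}
Let trap-free functions $J_k$ $\Gamma$-converge to $J$. Suppose that for each $c$ the sets $\{J_k\le c\}$ lie in a common compact metrizable set. Then $J$ is trap-free.
\end{lemma}
\begin{proof}
Let $\{J\le c\}=K_1\cup K_2$ be a trap. Work in a compact metric space containing all the sets $\{J_k\le c+1\}$, and choose open sets $U_i\supset K_i$ with disjoint closures. For some $c'\in(c,c+1)$ we have $J>c'$ on the compact complement of $U_1\cup U_2$. Hence $J_k>c'$ there for large $k$. Also $\min_{\overline U_i}J_k\to\min_{K_i}J$. Thus $\{J_k\le c'\}$ is a trap for large $k$.
\end{proof}

Let $X$ be the completion of $C_c^\infty(\R^d;\R^m)$ in the norm $\|\phi\|^2=\int q(\nabla\phi)\,dx$, with inner product $(\cdot,\cdot)$. For compactly supported $\tau\in L^2(\R^d;\M)$ define $v_\tau\in X$ by $(v_\tau,\zeta)=\int\av{\tau,\nabla\zeta}\,dx$ for all $\zeta\in X$. Outside $\supp\tau$ this field is a real analytic solution of
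\begin{equation}\label{lin}
\nabla\cdot\SC\nabla v=0 .
\end{equation}
There $\nabla v_\tau$ is the convolution of $\tau$ with a kernel homogeneous of degree $-d$. So, with the right additive constant,
\begin{equation}\label{decay}
\nabla v_\tau=O(|x|^{-d}),\qquad v_\tau=O(|x|^{1-d}),\qquad |x|\to\infty .
\end{equation}

A \emph{sample} $(A,G)$ consists of a finite union $A$ of pairwise disjoint closed cubes $B_i$ and a field $G\in L^2(A;\M)$. Its energy in an infinite linear matrix is
\[
J_{A,G}(\phi)=\|\phi\|^2+\int_A g(G+\nabla\phi)\,dx,\qquad\phi\in X .
\]
This functional is coercive, and it is lower semicontinuous because $q+g$ is quasiconvex \cite{AF}. The identity
\begin{equation}\label{shift}
J_{A,G+\nabla\zeta}(\phi-\zeta)=J_{A,G}(\phi)-2(\phi,\zeta)+\|\zeta\|^2
\end{equation}
shows that adding a load $\ell\in X^*$ amounts to changing $G$. Our first step is to show that the hard device can imitate every sample.

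\begin{lemma}\label{lem:sample}
For every sample and every $\ell\in X^*$, the functional $J_{A,G}+\ell$ is trap-free.
\end{lemma}
\begin{proof}
\emph{Step 1: eigenstrains.} Let $\mathcal H$ consist of the fields $v_{\tau'}$ with $\supp\tau'\cap\overline\Omega=\emptyset$. We claim that their gradients are dense, for convergence in measure, among all measurable fields $\Omega\to\M$. It suffices to approximate in $L^2(A)$ a field $G$ that is constant on each cube of a set $A\subset\Omega$ as above. We use the duality argument of Lax \cite{Lax}.

Let $\tau\in L^2(A;\M)$ be orthogonal to all $\nabla v_{\tau'}$. Then $\int\av{\tau',\nabla v_\tau}\,dx=0$, so $\nabla v_\tau=0$ outside $\overline\Omega$. By analyticity $v_\tau$ is constant on the connected set $\R^d\setminus A$, and hence $\int_{B_i}\nabla v_\tau\,dx=0$. Choose $\zeta\in C_c^\infty$ with $\nabla\zeta=G$ on $A$. Then $\int_A\av{\tau,G}\,dx=(v_\tau,\zeta)=0$, which proves the claim.

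For $G\in L^2(\Omega;\M)$ put $g_G(x,H)=g(G(x)+H)-g(G(x))$ and
\[
\mathcal E_G(\phi)=\|\phi\|^2+\int_\Omega g_G(x,\nabla\phi)\,dx,\qquad\phi\in H_0^1(\Omega;\R^m).
\]
These functionals are equicoercive, and
\begin{equation}\label{meas}
|g_G(x,H)-g_{G'}(x,H)|\le2\Lambda\min\{|H|,|G(x)-G'(x)|\}.
\end{equation}
Thus convergence of $G$ in measure implies uniform convergence of $\mathcal E_G$ on bounded sets. For $h\in\mathcal H$, equation \eqref{lin} gives $\mathcal E_{\nabla h}=\bar E(h+\cdot)-\bar E(h)$. This is trap-free by \eqref{H} and Lemma~\ref{lem:closed}, since $h$ is a $C^1(\overline\Omega)$ limit of polynomials. By the claim every $\mathcal E_G$ is trap-free. By the analog of \eqref{shift}, so is $\mathcal E_G+\ell$ for every load $\ell$.

\emph{Step 2: a linear medium.} For a bounded $1$-periodic field $G$ let
\[
g^{\rm hom}_G(H)=\inf_{n\in\mathbb N}\ \inf_{\psi\ n\text{-periodic}}\fint_{(0,n)^d}\{q(\nabla\psi)+g_G(y,H+\nabla\psi)\}\,dy .
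\]
The homogenization theorem \cite{Mu}, \cite[Chapter 14]{BD} says that on a Lipschitz open set the integrals of $q(\nabla\phi)+g_G(x/\epsilon,\nabla\phi)$ $\Gamma$-converge to the integral of $(q+g_G^{\rm hom})(\nabla\phi)$, and that recovery sequences may be given the boundary values of their limit.

The function $g^{\rm hom}_G$ is $\Lambda$-Lipschitz and is unchanged by translations of $G$ in $y$. Comparison with $\psi=0$ shows that only $\psi$ with $\fint|\nabla\psi|^2\le C(q,\Lambda)$ matter in the infimum. By definition,
\begin{equation}\label{add}
g_G^{\rm hom}(H+Z)-g_G^{\rm hom}(H)=g_{G+H}^{\rm hom}(Z)-g_{G+H}^{\rm hom}(0).
\end{equation}
Let $E_1,\dots,E_{md}$ be a basis of $\M$, let $\{t\}$ denote the fractional part of $t$, and put
\[
G_k(y)=k\sum_j\{k^{2j}y_1\}E_j,\qquad k\in\mathbb N .
\]
Given $H=\sum H_jE_j$, choose integers $n_j\in[0,k^2)$ congruent to $\lfloor kH_j\rfloor$ modulo $k^2$, and let $s=\sum n_jk^{-2j-2}$. Then $k^{2j}s\equiv H_j/k+O(k^{-2})$ modulo $1$. Therefore
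\[
G_k(y+se_1)=G_k(y)+H+O(1/k)
\]
outside a set of volume fraction $O(1/k)$. By \eqref{meas}, $g^{\rm hom}_{G_k+H}-g^{\rm hom}_{G_k}\to0$ pointwise. A subsequence of $g^{\rm hom}_{G_k}-g^{\rm hom}_{G_k}(0)$ converges locally uniformly. By \eqref{add} the limit is additive, hence linear.

\emph{Step 3.} Let $(A,G)$ be a sample with $A\subset\Omega$. Apply Step 1 to the field equal to $G$ on $A$ and to $G_k(x/\epsilon)$ on $\Omega\setminus A$. As $\epsilon\to0$, the $\Gamma$-limit is given by homogenization on $\Omega\setminus A$ and lower semicontinuity on $A$. Then let $k\to\infty$. The convergence is now uniform on bounded sets, and the linear limit can be absorbed in the load. By Lemma~\ref{lem:closed}, $J_{A,G}+\ell$ is trap-free on $H_0^1(\Omega;\R^m)$ for every $\ell$.

Finally, place the origin in $\Omega$. By scaling, for any sample, $J_{A,G}+\ell$ is trap-free on $H_0^1(t\Omega;\R^m)$ for large $t$. Since $C_c^\infty$ is dense in $X$, these restrictions, extended by $+\infty$, $\Gamma$-converge to $J_{A,G}+\ell$ as $t\to\infty$.
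\end{proof}

We will use small samples to probe the field of a large one. Put
\[
I(A,G)=\min_XJ_{A,G},\qquad\gamma_{A,G}(H)=I(A,G+H),\quad H\in\M .
\]
We call the Lipschitz functions $\gamma=\gamma_{A,G}$ \emph{probes}. Translates of probes are probes. Let $\CN\subset\M$ be the orthogonal complement of the supports of all the Fourier transforms $\hat\gamma$, and let $\Pi$ be the projection onto $\CN^\perp$.

If $H\in\CN$, some power of $\av{\xi,H}$ annihilates the tempered distribution $\hat\gamma$. So $\gamma$ is a polynomial on lines parallel to $H$. Being Lipschitz, it is affine on these lines, with a common slope. Thus $\gamma(F+H)-\gamma(F)$ is a linear function of $H\in\CN$ that does not depend on $F$. Denote this function by $\lambda$ when $A$ is the unit cube and $G=0$. Since $|I(A,G)-\int_Ag(G)\,dx|\le C|A|$, we get
\begin{equation}\label{lam}
|g(F+H)-g(F)-\lambda(H)|\le2C,\qquad I(A,G+H)=I(A,G)+|A|\lambda(H)
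\end{equation}
for all $H\in\CN$, all $F$ and all samples. Define
\[
\tilde g(F)=\sup_{H\in\CN}\{g(F+H)-\lambda(H)\}\ge g(F).
\]
This function is finite and $\Lambda$-Lipschitz, and $\tilde g(F+H)=\tilde g(F)+\lambda(H)$ for $H\in\CN$. Also $q+\tilde g$ is a supremum of quasiconvex functions, so it is quasiconvex. Let $\tilde J_{A,G}\ge J_{A,G}$ be the functional with $\tilde g$ in place of $g$.

\begin{lemma}\label{lem:tilde}
For every sample and load, $\min(\tilde J_{A,G}+\ell)=\min(J_{A,G}+\ell)$. Hence every minimizer of $\tilde J_{A,G}+\ell$ minimizes $J_{A,G}+\ell$.
\end{lemma}
\begin{proof}
By \eqref{shift} we may take $\ell=0$. Both minima are Lipschitz in $G\in L^2(A;\M)$. A Lipschitz function on a separable Hilbert space is G\^ateaux differentiable on a dense set \cite[Theorem 6.42]{BL}. So we may assume that $I(A,\cdot)$ has a derivative $\tau$ at $G$. By \eqref{lam} it has the same derivative at $G+H$ for all $H\in\CN$.

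If $\phi$ minimizes $J_{A,G+H}$, then \eqref{shift} gives
\[
I(A,G+H+t\nabla\zeta)-I(A,G+H)\le-2t(\phi,\zeta)+t^2\|\zeta\|^2,\qquad t\in\R .
\]
Hence $\phi=-v_\tau/2$, independently of $H\in\CN$. For measurable $S\subset A$ put $f(H)=\int_Sg(G+\nabla\phi+H)\,dx$. Using $\phi$ as a competitor, we have for $H,H'\in\CN$
\[
I(A,G+H+t\chi_SH')-I(A,G+H)\le f(H+tH')-f(H).
\]
So the derivative of the Lipschitz function $f|_\CN$, wherever it exists, is $H'\mapsto\int_S\av{\tau,H'}\,dx$. Thus $f|_\CN$ is affine, and \eqref{lam} forces $f(H)=f(0)+|S|\lambda(H)$. Let $S$ vary, and let $H$ run through a countable dense subset of $\CN$. We obtain $\tilde g(G+\nabla\phi)=g(G+\nabla\phi)$ a.e.\ in $A$, so that $\tilde J_{A,G}(\phi)=I(A,G)$.
\end{proof}

The next lemma is the key step. It says that the set of minimizers, as seen by the probes, is convex.

\begin{lemma}\label{lem:probe}
Let $\tilde K\subset K$ be the sets of minimizers of $\tilde J_{A,G}+\ell$ and $J_{A,G}+\ell$. For every $y$ in the closed convex hull of $K$ there is $\phi\in\tilde K$ with $\Pi\nabla\phi=\Pi\nabla y$ on $\R^d\setminus A$.
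\end{lemma}
\begin{proof}
Take $\ell=0$, by \eqref{shift}, and write $J=J_{A,G}$. All $\phi$ in the closed convex hull of $K$ solve \eqref{lin} outside $A$. So, for these $\phi$ and for $x\notin A$, $\nabla\phi(x)$ is continuous in $(\phi,x)$. Call a continuous function on $K$ \emph{good} if it is trap-free and attains its minimum at a point of $\tilde K$. Positive multiples and uniform limits of good functions are good.

\emph{Step 1.} We show that
\[
\Theta(\phi)=\sum_j\gamma_{A_j,G_j}(\nabla\phi(z_j))+\ell'(\phi)
\]
is good for any finitely many distinct points $z_j\notin A$, any samples $(A_j,G_j)$ and any load $\ell'$. Adjoin to $(A,G)$ the sets $z_j+rA_j$ with the fields $G_j((x-z_j)/r)$. For small $r$ this is a sample, whose functionals we denote by $J_r$ and $\tilde J_r$. They converge to $J$ and $\tilde J$ uniformly on bounded sets. We claim that the equicoercive functionals
\[
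\Theta_r=r^{-d}(J_r-\min J)+\ell'
\]
$\Gamma$-converge to $\Theta$ on $K$ and to $+\infty$ elsewhere. The second assertion is clear.

Let $\phi_r\rightharpoonup\phi\in K$. Fix disjoint closed balls centered at the $z_j$ that avoid $A$. Write $\phi_r=h_r+\sum_j\psi_{r,j}$, where $h_r$ solves \eqref{lin} in the balls and $\psi_{r,j}$ vanishes outside the $j$th ball. Then
\[
J(\phi_r)=J(h_r)+\sum_j\|\psi_{r,j}\|^2\ge\min J+\sum_j\|\psi_{r,j}\|^2,
\]
and $\nabla h_r\to\nabla\phi$ uniformly near each $z_j$. Using $r^{-1}\psi_{r,j}(z_j+rx)$ as a competitor in the definition of the $j$th probe gives $\liminf\Theta_r(\phi_r)\ge\Theta(\phi)$. For the upper bound take $\phi+\sum_jr\psi_j((x-z_j)/r)$ with nearly optimal $\psi_j\in C_c^\infty$. This proves the claim.

By Lemmas~\ref{lem:closed} and \ref{lem:sample}, $\Theta$ is trap-free. By Lemma~\ref{lem:tilde}, the minimizers of $\tilde J_r+r^d\ell'$ minimize $\Theta_r$. Their limit points therefore minimize $\Theta$, and they lie in $\tilde K$. So $\Theta$ is good.

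\emph{Step 2.} Fix $x_1,\dots,x_k\notin A$, put $D\phi=(\nabla\phi(x_1),\dots,\nabla\phi(x_k))$, and let $S=DK\subset\M^k$. Let $\mathcal C\subset C(S)$ be the closed convex cone generated by the affine functions and by the functions $Z\mapsto\gamma(Z_j)$, with $\gamma$ a probe. On $K$, linear functions of $D\phi$ are restrictions of loads, by interior estimates. Letting points merge in Step 1, we see that $f\circ D$ is good for every $f\in\mathcal C$. In particular $f$ is trap-free on $S$.

Choose finitely many probes $\gamma_a$ such that the sets $\supp\hat\gamma_a$ span $\CN^\perp$, and let $\omega$ be a Gaussian on $\M$. Let $Z^0$ be in the relative interior of $\conv S$. Subtract from the function $\sum_{a,j}(\gamma_a*\omega)(Z_j)$ on $S$ an affine function supporting its convex envelope at $Z^0$. We obtain $f_0\in\mathcal C$ such that
\[
f_0\ge0,\qquad Z^0\in\conv S',\quad\text{where }S'=\{Z\in S:f_0(Z)=0\}.
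\]
Since $f_0\circ D$ is good, $S'$ meets $D\tilde K$.

Let $f(Z)$ be $(\gamma_a*\rho)(Z_j)$ plus an affine function, where $\rho\in C_c^\infty(\M)$ has \emph{arbitrary sign}. For large $n$ we have $n\omega+\rho\ge0$, so $nf_0+f\in\mathcal C$. Letting $n\to\infty$ in Lemma~\ref{lem:closed} shows that $f$ is trap-free on $S'$.

Now let $\xi\in\supp\hat\gamma_a$. If a compactly supported signed measure $\nu$ annihilates all $\gamma_a*\rho$, then $\overline{\hat\nu}\,\hat\gamma_a=0$, and hence $\hat\nu(\xi)=0$. By the Hahn--Banach theorem, $\cos(\av{\xi,\cdot}-s_0)$ is, on any compact set, a uniform limit of functions $\gamma_a*\rho$. Therefore, with $s=\av{\xi,Z_j}$, the functions
\[
s\qquad\text{and}\qquad\cos(s-s_0)+\kappa(s-s_0),\quad s_0,\kappa\in\R,
\]
are trap-free on $S'$. By the first, the values of $s$ on $S'$ form an interval. Suppose that it has an interior point $s_0$. For a suitable small $\kappa$, the second function has different minima on the two sides of $s_0$, both smaller than its value at $s_0$. This is a trap. Hence $s$ is constant on $S'$.

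It follows that $S'\subset Z^0+\CN^k$, and so $Z^0\in D\tilde K+\CN^k$. This set is closed, so it contains $\conv S$, and in particular $Dy$. Thus the compact sets $\{\phi\in\tilde K:\Pi\nabla\phi(x)=\Pi\nabla y(x)\}$, $x\notin A$, have the finite intersection property.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $A=\bigcup B_i$ and $G=F_i$ on $B_i$, where the $F_i$ are points of differentiability of $\tilde g$. Put
\begin{gather*}
p_i(H)=\tilde g(F_i+H)-\tilde g(F_i)-\av{\tilde g'(F_i),H},\\
\mathcal P(\phi)=\|\phi\|^2+\sum_i\int_{B_i}p_i(\nabla\phi)\,dx .
\end{gather*}
Then $\mathcal P$ differs from $\tilde J_{A,G}$ by an affine functional. Each $p_i$ is $2\Lambda$-Lipschitz, depends only on $\Pi H$, and is $o(|H|)$ at $0$. Define
\[
Y_i=\{v_\tau:\ \tau\in L^2(B_i;\CN^\perp),\ \Pi\nabla v_\tau=0\text{ outside }B_i\}.
\]
These spaces are mutually orthogonal, by the definition of $v_\tau$. Let $Y$ be the closure of their sum.

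\emph{Step 1: $\mathcal P\ge0$ on $Y$.} For $v_i\in Y_i$ we have
\[
\mathcal P\Big(\sum_iv_i\Big)=\sum_i\int_{\R^d}\{q(\nabla v_i)+p_i(\nabla v_i)\}\,dx .
\]
By the quasiconvexity of $q+\tilde g$, the $i$th integral becomes nonnegative if $v_i$ is cut off in the annulus $r<|x|<2r$. By \eqref{decay}, the gradient in this annulus is then $O(r^{-d})$, and the integrand is $o(r^{-d})$. So the cutoff changes the integral by $o(1)$ as $r\to\infty$. The assertion follows by continuity.

\emph{Step 2: choice of a load.} The convex envelope $\mathcal P^{**}$ is coercive and norm continuous. Let $y$ minimize it on $Y$. By the Hahn--Banach theorem there is a load $\ell$, vanishing on $Y$, such that $y$ minimizes $\mathcal P^{**}-\ell$ on $X$. Let $\tilde K$ be the set of minimizers of $\mathcal P-\ell$.

The point $y$ lies in the closed convex hull of $\tilde K$. Indeed, let $\ell'\in X^*$, and let $\phi_t$ minimize $\mathcal P-\ell+t\ell'$, $t>0$. Then $\phi_t$ also minimizes $\mathcal P^{**}-\ell+t\ell'$, so $\ell'(\phi_t)\le\ell'(y)$. As $t\to0$ the $\phi_t$ accumulate in $\tilde K$. Hence $\min_{\tilde K}\ell'\le\ell'(y)$ for every $\ell'$.

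Lemma~\ref{lem:probe} now gives $\phi\in\tilde K$ with $\Pi\nabla(\phi-y)=0$ outside $A$.

\emph{Step 3: $\phi\in Y$.} By minimality, every $\psi\in\tilde K$ satisfies
\[
|2(\psi,\zeta)-\ell(\zeta)|\le2\Lambda\int_A|\Pi\nabla\zeta|\,dx,\qquad\zeta\in X .
\]
So does $y$, by convexity. Subtracting, and using the Hahn--Banach theorem, we find $\tau\in L^2(A;\CN^\perp)$ with $\phi-y=v_\tau$. Let $v_i=v_{\tau\chi_{B_i}}$.

The components of solutions of \eqref{lin}, and their derivatives, satisfy the scalar elliptic equation whose symbol is the determinant of the acoustic tensor of $\SC$. Just outside $B_i$ we have $\Pi\nabla v_i=-\sum_{j\ne i}\Pi\nabla v_j$. The right-hand side solves this scalar equation in a full neighborhood of $B_i$. Thus $\Pi\nabla v_i$ extends from $\R^d\setminus B_i$ to a solution on $\R^d$ that tends to zero at infinity. By Liouville's theorem the extension vanishes. Hence $v_i\in Y_i$ and $\phi\in Y$.

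\emph{Step 4.} We have shown that $\min(\mathcal P-\ell)=\mathcal P(\phi)\ge0=\mathcal P(0)$, so $0\in\tilde K$. By Lemma~\ref{lem:tilde}, $0$ minimizes $J_{A,G}$ plus some load. Hence $J_{A,G}(\zeta)+J_{A,G}(-\zeta)\ge2J_{A,G}(0)$ for all $\zeta$, that is,
\begin{equation}\label{final}
\|\zeta\|^2+\sum_i\int_{B_i}\Delta(F_i,\nabla\zeta)\,dx\ge0,
\end{equation}
where $\Delta(F,H)=\frac12\{g(F+H)+g(F-H)\}-g(F)$. By continuity, \eqref{final} holds for all $F_i\in\M$. The function $\Delta$ is $\Lambda$-Lipschitz in $H$ and vanishes at $H=0$. So
\begin{equation}\label{R0}
R_0(H)=q(H)+\inf_F\Delta(F,H)
\end{equation}
is continuous, $R_0(0)=0$, and $QW$ satisfies \eqref{S} with $R=R_0$. Given $\zeta\in C_c^\infty$, nearly fill $\{\nabla\zeta\ne0\}$ with small disjoint cubes $B_i$ with centers $x_i$. Choose $F_i$ nearly minimizing $\Delta(\cdot,\nabla\zeta(x_i))$. In the limit, \eqref{final} becomes $\int R_0(\nabla\zeta)\,dx\ge0$. This is (iv).
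\end{proof}

\begin{remark}\label{rem:det}
The equivalence is false for unrestricted energies. Let $m=d=2$ and $W=\max\{\det F,0\}^2$, which is polyconvex. Inner variations show that a Lipschitz strong local minimizer satisfies $\nabla\cdot(WI-F^tW_F)=0$. Here $WI-F^tW_F=-WI$, so $W(\nabla u)$ is constant. Thus either $E(u)=0$ or $\det\nabla u$ is constant, and by Jensen's inequality $u$ is a global minimizer. Yet $E$ is not convex on Dirichlet classes. On the unit disk, let $u_\pm$ rotate $x$ through the angle $\pm\theta(|x|)$, where $0\ne\theta\in C_c^\infty(0,1)$. Both maps have Jacobian $1$. Their midpoint $x\cos\theta(|x|)$ does not, so its energy is larger.
\end{remark}

\section{Planar and multi-well energies}\label{sec:wells}
We call an asymptotically Hookean energy \emph{free of metastability} if it satisfies the conditions of Theorem~\ref{th:main}. To make (S) explicit we first improve the function $R$.

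\begin{lemma}\label{lem:R}
Let $W$ be free of metastability. Then $QW$ satisfies \eqref{S} with a quasiconvex $R$ such that $R(tH)=t^2R(H)$ for all $t\in\R$. In particular $R\ge0$ on rank-one matrices. If $H$ has rank one and
\begin{equation}\label{flat}
R(H+Z)\le\av{P,Z}+o(|Z|),\qquad Z\to0,
\end{equation}
then $R(Z+tH)=R(Z)+t\av{P,Z}$ for all $Z$ and $t$. Any two such pairs $(H,P)$ and $(H',P')$ satisfy $\av{P,H'}=\av{P',H}$.
\end{lemma}
\begin{proof}
The function \eqref{R0} is even and is the largest one allowed in \eqref{S}. So $QR_0(0)=0$. A second difference with step $jH$ is a sum of $j^2$ second differences with step $H$. Hence the functions $R_j=j^2QR_0(\cdot/j)$, $j\ge1$, satisfy $R_{jn}\le R_j\le R_0$. They are rank-one convex, vanish at $0$, and are locally uniformly bounded above, so they are locally equi-Lipschitz. Thus $R=\inf_jR_j=\lim_jR_{j!}$ is finite, even and quasiconvex. Also $n^2R(\cdot/n)=\inf_jR_{jn}=R$, which gives homogeneity.

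By \eqref{flat}, $R(Z+tH)=t^2R(H+Z/t)\le t\av{P,Z}+o(|t|)$ as $t\to\pm\infty$. The left side is convex in $t$, so it is affine with slope $\av{P,Z}$. In particular $R(H)=R(H')=0$, and both $\av{P,H'}$ and $\av{P',H}$ equal $R(H+H')$.
\end{proof}

In the plane we recover \eqref{NC}, apart from smoothness, now as a necessary condition. The argument follows the one for quadratic forms in \cite{Ma}.

\begin{theorem}\label{th:2d}
For $m=d=2$, an asymptotically Hookean energy is free of metastability if and only if $QW-t\det$ is convex for some $t\in\R$.
\end{theorem}
\begin{proof}
Only necessity needs proof. Let $\det A>0>\det B$. The plane spanned by $A$ and $B$ has a basis of rank-one matrices with $\det(xH_1+yH_2)=xy$. The quotient $R/\det$ is scale invariant, so we may take $A=H_2+aH_1$ and $B=H_2-bH_1$, with $a,b>0$. Convexity along $H_1$ gives
\[
\frac{R(A)}{\det A}-\frac{R(B)}{\det B}=\frac{R(A)}a+\frac{R(B)}b\ge\Big(\frac1a+\frac1b\Big)R(H_2)\ge0 .
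\]
Hence $R\ge t\det$ for some $t$. By \eqref{S}, $QW-t\det$ has nonnegative second differences.
\end{proof}

In any dimension, Lemma~\ref{lem:R} gives a simple test. We say that $F_\pm$ form a \emph{stable phase boundary} if $\jump F=F_+-F_-$ has rank one, and $QW$ is affine on $[F_-,F_+]$ and differentiable at $F_\pm$. Let $\jump P$ be the jump of the derivative of $QW$.

\begin{corollary}\label{cor:betti}
If $W$ is free of metastability, any two stable phase boundaries satisfy the reciprocity relation $\av{\jump P,\jump F'}=\av{\jump P',\jump F}$.
\end{corollary}
\begin{proof}
Inequality \eqref{S} at $(F_++F_-)/2$ gives \eqref{flat} with $H=\jump F/2$ and $P=\jump P/2$.
\end{proof}

\begin{theorem}\label{th:ordered}
Let $m\ge2$, and let $\mathbb E$ be $\M$ or, if $m=d$, the space of symmetric matrices. Let $W=\min\{W_1,W_2\}$, where $W_1$ and $W_2-W_1$ are strictly convex quadratic polynomials of the projection of $F$ onto $\mathbb E$. If $W_2<W_1$ somewhere, then $W$ is not free of metastability.
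\end{theorem}
\begin{proof}
The function $\min\{0,W_2-W_1\}$ is Lipschitz, so $W$ has the form \eqref{AH}. For $s\ge0$ the form
\[
T_s(F)=s\{\tfrac14(F_{12}+F_{21})^2-F_{11}F_{22}\}
\]
is rank-one convex, hence quasiconvex. For small $s$, the functions $U_i=W_i-T_s$ are strictly convex on $\mathbb E$. The difference $U_1^*-U_2^*$ of their Legendre transforms is a strictly convex quadratic polynomial. It is negative somewhere, since otherwise $U_1\le U_2$. So its zero set is an ellipsoid, on which its gradient takes every direction.

A point $P$ of this ellipsoid defines a common tangent $L$ of $U_1$ and $U_2$, touching at $F_i=\nabla U_i^*(P)$. We can therefore arrange that $F_1-F_2$ is a nonzero multiple of $e_1\otimes e_1$, or of $e_2\otimes e_2$. We have $T_s+L\le QW\le W_i$, with equality at $F_i$, and $T_s$ is affine on $[F_1,F_2]$. Hence $F_1,F_2$ form a stable phase boundary with $\jump P=T_s'(\jump F)$.

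Take one boundary with $s>0$ and $\jump F=ce_1\otimes e_1$, and another with $s=0$ and $\jump F'=c'e_2\otimes e_2$. Then $\jump P'=0$, while $\av{\jump P,\jump F'}=-scc'\ne0$. Corollary~\ref{cor:betti} completes the proof.
\end{proof}

Thus the bi-quadratic material of \cite{GT} acquires metastable states on every domain once the bulk and shear moduli of one phase are both increased, however slightly.

We turn to wells with equal moduli,
\begin{equation}\label{wells}
W(F)=q(F)+\min_{1\le i\le k}\{c_i-\av{\sigma_i,F}\},
\end{equation}
with distinct transformation stresses $\sigma_i$. Define
\[
\beta(\sigma)=\max_{\operatorname{rank}H\le1}\{\av{\sigma,H}-q(H)\},\qquad
T_\sigma(F)=q(F)-\frac{\av{\sigma,F}^2}{4\beta(\sigma)}\quad(\sigma\ne0).
\]
Any maximizer $H_\sigma$ satisfies $\av{\sigma,H_\sigma}=2q(H_\sigma)=2\beta(\sigma)$. The form $T_\sigma$ is rank-one convex and vanishes at $H_\sigma$, where its derivative is $\SC H_\sigma-\sigma$. Lamination along $H_\sigma$ gives, for Lipschitz $f$, the formula of Kohn and Pipkin \cite{Ko,Pi}:
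\begin{equation}\label{kohn}
Q\big(q+f(\av{\sigma,\cdot})\big)=T_\sigma+\Phi^{**}(\av{\sigma,\cdot}),\qquad\Phi(s)=f(s)+\frac{s^2}{4\beta(\sigma)} .
\end{equation}

\begin{theorem}\label{th:wells}
The energy \eqref{wells} is free of metastability if and only if $QW$ is the sum of a convex function and a rank-one convex quadratic form. If the $\sigma_i$ are affinely independent, this holds if and only if
\begin{equation}\label{crit}
\beta\Big(\sum_it_i\sigma_i\Big)\le-\sum_{i<j}t_it_j\,\beta(\sigma_i-\sigma_j)\qquad\text{whenever }\sum_it_i=0 .
\end{equation}
In particular, two wells with equal moduli are always free of metastability.
\end{theorem}
\begin{proof}
Adding a linear function to $W$, we take $\sigma_1=0$. Let $\Sigma$ be the span of the $\sigma_i$. If $M$ is a quadratic form on $\Sigma$ with $M\ge\beta$, put
\[
M^*(F)=\max_{\sigma\in\Sigma}\{\av{\sigma,F}-M(\sigma)\}.
\]
Then $T=q-M^*$ is rank-one convex. A convex function plus any rank-one convex form $T$ satisfies (S) with $R=T$.

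Suppose that $W$ is free of metastability, and let $R$ be as in Lemma~\ref{lem:R}. Consider an edge of the polytope $\conv\{\sigma_i\}$, with direction $\sigma$. Choose $D$ so that $\av{\cdot,D}$ attains its maximum $\kappa$ over the polytope exactly on this edge. As $t\to\infty$, $g_0(\cdot+tD)+t\kappa$ converges locally uniformly to the minimum over the wells on the edge. The envelopes \eqref{g} converge too, since the functions are equi-Lipschitz and only a bounded set of $\phi$ matters.

So \eqref{S} holds, with the same $R$, for a function \eqref{kohn} in which $f$ has a concave corner. On an open set this function is $T_\sigma$ plus an affine function. Hence $R\le T_\sigma$. By Lemma~\ref{lem:R}, the function $\varrho=q-R\ge0$ satisfies
\begin{gather}
\varrho(Z+tH_\sigma)=\varrho(Z)+t\av{\sigma,Z}+t^2\beta(\sigma),\label{rho}\\
\av{\sigma,H_{\sigma'}}=\av{\sigma',H_\sigma}\label{recip}
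\end{gather}
for all edge directions $\sigma,\sigma'$ and all choices of maximizers.

Choose a basis of $\Sigma$ consisting of edge directions. Let $L:\Sigma\to\M$ be linear with $L\sigma=H_\sigma$ on this basis, and put $M(\sigma)=\frac12\av{\sigma,L\sigma}$. By \eqref{recip}, $\av{\sigma,L\sigma'}$ is symmetric and $M=\beta$ on every edge direction. Iterating \eqref{rho} gives
\[
\varrho(Z+L\sigma)=\varrho(Z)+\av{\sigma,Z}+M(\sigma),\qquad\sigma\in\Sigma .
\]
Since $\varrho\le q$ on rank-one matrices, $0\le\varrho(H_\sigma-L\sigma)\le M(\sigma)-\beta(\sigma)$ for all $\sigma\in\Sigma$. In particular $M$ is positive definite. So each $Z$ has the same projection onto $\Sigma$ as some $L\sigma$, and $g$ depends only on this projection. Therefore
\[
\Delta(F,Z)=\Delta(F,L\sigma)\ge-\varrho(L\sigma)=-M(\sigma)=-M^*(Z).
\]
Thus $QW-T=g+M^*$ is convex, which proves the first assertion.

Now let the $\sigma_i$ be affinely independent, so that every $\sigma_i-\sigma_j$ is an edge direction. The right-hand side of \eqref{crit} is the unique quadratic form $M$ on $\Sigma$ that equals $\beta$ on all of them. We have just shown that $M\ge\beta$ is necessary. Conversely, assume $M\ge\beta$. We match a translation bound with laminates, as in \cite{Ko}. For a probability vector $\theta$ put $\sigma_\theta=\sum\theta_i\sigma_i$ and
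\[
f(F,\theta)=q(F)-\av{\sigma_\theta,F}+M(\sigma_\theta)+\sum_i\theta_i(c_i-M(\sigma_i)).
\]
The function $f-T$ is a nonnegative quadratic form in $(F,\theta)$ plus a linear function. So $V=\min_\theta f$ is $T$ plus a convex function. At the vertices of the simplex $f$ equals the wells, and hence $V\le QW$. Next, $f$ is affine in each direction $(H_{\sigma_i-\sigma_j},e_i-e_j)$. By rank-one convexity and induction on the number of nonzero $\theta_i$, we get $QW(F)\le f(F,\theta)$. Thus $QW=V$.

For $k=2$, \eqref{crit} is an identity.
\end{proof}

\begin{remark}
Even for two wells, \eqref{NC} can fail. Let $m=d=3$, $\sigma_2-\sigma_1=I$, and
\[
q(F)=2\sum_iF_{ii}^2+2(F_{12}^2+F_{23}^2+F_{31}^2)+\epsilon|F|^2 .
\]
For $\epsilon=0$, the restriction of $q-(\Tr F)^2$ to the matrices $a\otimes n$ is Choi's biquadratic form, which is nonnegative but not a sum of squares \cite{Ch}. The cone of sums of squares is closed, so both properties persist for small $\epsilon>0$. The first gives $T_I\le q-(\Tr F)^2$. By the second, $T_I$ is not convex up to a null-Lagrangian. Since $QW-T_I$ is affine on an open set, neither is $QW$.
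\end{remark}

Our last example is the cubic-to-tetragonal transformation.

\begin{corollary}
Let $m=d=3$ and let $\SC$ be an isotropic elasticity tensor, positive definite on symmetric matrices. Let the transformation stresses in \eqref{wells} be $0$ and $\SC\varepsilon_i$, $i=1,2,3$, where
\[
\varepsilon_i=\alpha I+\delta\,e_i\otimes e_i,\qquad\delta\ne0,\quad3\alpha+\delta\ne0 .
\]
Whatever the heights of the wells, $W$ is free of metastability if and only if $\alpha=0$.
\end{corollary}
\begin{proof}
The four stresses are affinely independent. We have $\beta(\SC\varepsilon)\le q(\varepsilon)$, with equality if $\varepsilon$ is compatible, that is, the symmetric part of a rank-one matrix. That matrix is then a maximizer. The differences $\varepsilon_i-\varepsilon_j$ are compatible. If $\alpha=0$, so are the $\varepsilon_i$. Then $M(\SC\varepsilon)=q(\varepsilon)$, and \eqref{crit} holds.

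Conversely, let $W$ be free of metastability. Put $\sigma=\SC\varepsilon_1$, $H_\sigma=a\otimes n$ and $S=\sigma-\SC H_\sigma$. Maximality gives $Sa=Sn=0$. By \eqref{recip} with $\sigma'=\SC(\varepsilon_i-\varepsilon_j)$, the diagonal entries of $S$ have a common value $s$. Rotations about $e_1$ map maximizers to maximizers, so $Sz\cdot z=s$ for all unit vectors $z\perp e_1$.

If $a$ and $n$ are independent, $\ker S$ contains such a $z$. Then $S$ has zero trace and rank at most one, so $S=0$. If $a\parallel n$, then $n$ is an eigenvector of $\sigma$, so it is parallel or orthogonal to $e_1$. Then $s=0$ and $e_1$ is an eigenvector of $S$, so again $S=0$. Thus $\varepsilon_1$ is compatible, and its middle eigenvalue $\alpha$ vanishes.
\end{proof}

The equation $\alpha=0$ is the linearized form of the middle eigenvalue condition, which Zhang, James and M\"uller \cite{ZJM} linked to low hysteresis by a different, nucleation-based argument.

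\section{Conclusions}\label{sec:conc}
For asymptotically Hookean materials, the absence of metastability in a hard device is a property of the material alone. It is equivalent to the convexity of the relaxed functional, and to condition (S). When (S) fails, metastable states exist on every domain, balls included. The hypothesis \eqref{NC} of \cite{GT} is exact in the plane, up to smoothness, but is too restrictive in three dimensions.

Remark~\ref{rem:det} shows that some restriction on the energy is needed for necessity. We do not know whether quadratic growth and coercivity suffice. We also leave open when the barrier \eqref{barrier} encloses an actual minimizer of the unrelaxed energy, and not only minimizing sequences.

\appendix
\section{Lipschitz metastable states in a ball}\label{app:lip}
The theorem of \cite{GT} concerns Lipschitz configurations. Here we give a converse within that class.

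\begin{theorem}
Let $W$ in \eqref{AH} be quasiconvex, with $g_0$ compactly supported. Then every Lipschitz strong local minimizer of $E$ on a ball, for every Dirichlet datum, is global if and only if $W$ satisfies {\rm(S)}.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{th:suf}. If (S) fails, Theorem~\ref{th:main} gives a strong local minimizer $u\in H^1$ on a ball, and $\phi\in C_c^\infty$ with $E(u+\phi)<E(u)$. The restriction of $u$ to a smaller ball containing $\supp\phi$ is again metastable, and it can be rescaled. So it suffices to show that $u$ is locally Lipschitz. We follow the idea of Chipot and Evans \cite{CE}.

Let $g_0$ be supported in $\{|F|<b\}$. Minimality gives
\[
\Big|\int\av{\SC\nabla u,\nabla\zeta}\,dx\Big|\le\Lambda\int_{\{|\nabla u|\le b\}}|\nabla\zeta|\,dx,\qquad\zeta\in H_0^1 .
\]
On the ball $B(x,\theta^kr)$, let $M_k$ be the mean of $\nabla u$, let $\omega_k^2$ be the mean of $|\nabla u-M_k|^2$, and let $\eta_k$ be the volume fraction of $\{|\nabla u|\le b\}$. Compare $u$ with the solution of \eqref{lin} that has the same values on the boundary of this ball. For a fixed small $\theta$, interior estimates give
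\[
\omega_{k+1}\le\tfrac14\omega_k+C\eta_k^{1/2},\qquad|M_{k+1}-M_k|\le\theta^{-d/2}\omega_k .
\]
So $\omega_k$ is bounded. If $|M_k|>b$, Chebyshev's inequality gives $\eta_k^{1/2}\le\omega_k/(|M_k|-b)$. Hence $\omega_{k+1}\le\omega_k/2$ as long as $|M_k|\ge b+4C$. It follows that $M_k$ is bounded, locally uniformly in $x$.
\end{proof}

\section{The insufficiency of quadratic translations}\label{app:ex}
Kim and Yan \cite{KY} observed that the known integral convex functions are sums of a convex function, a null-Lagrangian and a rank-one convex quadratic form, and asked whether there are others. We show that there are. In particular, $R$ in (S) cannot always be taken quadratic.

\begin{theorem}
For $m=d=512$ there is a quasiconvex asymptotically Hookean energy that satisfies {\rm(S)} and is not such a sum.
\end{theorem}
\begin{proof}
Let $h_j\in\{\pm1\}^d$ be the columns of a Hadamard matrix, and put $LF=\sum_jF_{jj}h_j$. Let $\Psi(z)=|z|_4^2$, where $|\cdot|_4$ is the $\ell^4$ norm. This convex $C^{1,1}$ function satisfies $\Psi''(z)[h,h]\le6\Psi(h)$ for $z\ne0$, by the Cauchy--Schwarz inequality.

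We first use a heat flow argument in the spirit of \cite{PV}. Let a scalar function $u$ evolve by the heat equation from a $C_c^\infty$ datum. Put $Z=L\nabla^2u$ and $f=\sum_j\partial_j^2u$. Then $Z_t=\sum_j\partial_j^2Z=\sum_jh_j\partial_j^2f$, and so $Z_t=\sum_j\partial_j(2h_j\partial_jf-\partial_jZ)$. Hence
\[
-\frac{d}{dt}\int\Psi(Z)=\sum_j\int\Psi''(Z)[\partial_jZ,\,2h_j\partial_jf-\partial_jZ]\le6\sqrt d\int|\nabla f|^2 .
\]
Integration in time gives $\int\Psi(L\nabla^2u)\le3\sqrt d\int(\Tr\nabla^2u)^2$. By density this holds whenever $\nabla^2u\in L^2$.

Decompose $\phi\in C_c^\infty(\R^d;\R^d)$ as $\nabla u+v$ with $\nabla\cdot v=0$. Then $\int|\nabla v|^2=\frac12\int|\nabla\phi-\nabla\phi^t|^2$. Since $\Psi(z+z')\le2\Psi(z)+2\Psi(z')$ and $\Psi(LF)\le d|F|^2$, we obtain $3\int\Psi(L\nabla\phi)\le\int q(\nabla\phi)$ for
\[
q(F)=|F|^2+18\sqrt d\,(\Tr F)^2+3d\,|F-F^t|^2 .
\]
Define
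\[
W(F)=q(F)-\min_{z}\{\Psi(LF-z)+|z|_4\}.
\]
The minimum is Lipschitz in $F$ and equals $\Psi(LF)$ near $F=0$. Its second differences with step $H$ are at most $6\Psi(LH)$. So $W$ satisfies (S) with $R=q-3\Psi\circ L$, and $E$ is convex on Dirichlet classes. The affine map $Fx$ is critical whenever $W$ is differentiable at $F$, and it is then a minimizer. By continuity $W$ is quasiconvex.

Suppose that $W=C+N+T$ is a sum of the stated kind. If $N$ had degree at least three, its leading homogeneous part would be concave, by the quadratic growth of $W$. But a concave null-Lagrangian is affine. So $N$ has degree at most two, and we may take $N=0$. Second differences at $0$ then give $T\le q-\Psi\circ L$.

Evaluate this inequality at the $d$ diagonal matrices formed by the rows of the Hadamard matrix. At each of them $\Psi\circ L=d^2$. The average of a quadratic form over these matrices is the sum of its values at the $e_j\otimes e_j$. Therefore
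\[
0\le\sum_jT(e_j\otimes e_j)\le d(1+18\sqrt d)-d^2,
\]
which is false for $d=512$.
\end{proof}

\end{document}
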